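\documentclass[10pt]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Fast Weighted Set Intersection Requires\\ Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We prove a space-time lower bound for the \emph{weighted set intersection} problem that allows unlimited preprocessing.
Suppose that a data structure for sets of total size $N$ stores $S$ numbers, which may be arbitrary functions of the input, and computes each answer by arithmetic from $T$ probes.
We show that $ST=\Omega((N\sqrt{S})^{\omega/3})$, where $\omega$ is the exponent of matrix multiplication.
With $3$ in place of $\omega$ this is the recently refuted Strong SetDisjointness tradeoff, $ST^2=\Omega(N^2)$.
In linear space the bound is $T=\Omega(N^{(\omega-2)/2})$, so subpolynomial query time in this model is impossible unless $\omega=2$.
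The same bounds hold for weighted queries with two patterns.
\end{abstract}

\section{Introduction and Related Work}

Cohen and Porat~\cite{CP10} showed that sets of total size $N$ can be stored in linear space so that the size of the intersection of any two is found in $O(\sqrt N)$ time.
They also gave an output-sensitive structure that lists the intersection, and asked whether the query time can be improved.
More generally, their counting method gives query time $O(T)$ with $S=O(N^2/T^2)$ extra space.
The hardness of this problem became a standard assumption about the space of data structures.
P\u{a}tra\c{s}cu and Roditty~\cite{PR14} used the conjecture that constant query time needs nearly quadratic space.
Goldstein et al.~\cite{GKLP17} stated the \emph{Strong SetDisjointness Conjecture}, that $ST^2=\tilde\Omega(N^2)$.

There has been little evidence for such conjectures.
Larsen et al.~\cite{LMNT15} reduced Boolean matrix multiplication to two-pattern queries, and Kopelowitz et al.~\cite{KPP16} reduced 3SUM to set disjointness.
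Both reductions have to build the data structure, so they bound its \emph{preprocessing time}.
They say nothing about a small structure that is expensive to build.
The bounds of Afshani and Nielsen~\cite{AN16} do concern space, but hold for pointer machines and semigroups.
Garg et al.~\cite{GHLPY26} proved cell-probe bounds for structures whose extra space is much smaller than the input.
For explicit linear problems, strong static lower bounds are known to imply new results on matrix rigidity~\cite{DGW19}.

In 2026 Alman and Vassilevska Williams~\cite{AV26} showed that arithmetic gives an unexpected advantage.
For $d\le n^{1/18}$ they preprocess an $n\times d$ and a $d\times n$ integer matrix in $O(n^2/d^{0.063})$ time, and then return any entry of the product in $O(d^{0.437})$ time.
The range of $d$ with a nontrivial structure was extended in~\cite{Beyond26}.
Smith~\cite{Smith26} refuted the reporting version of the strong conjecture, and credits Tomar with refuting the disjointness version.
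The construction in~\cite{AV26} is derived from a fast matrix multiplication algorithm.
It is natural to ask whether this is necessary when only space and query time are counted.

We show that it is necessary for every \emph{arithmetic} data structure.
Such a structure handles sets whose members have integer weights, as the counting structures of~\cite{CP10} and~\cite{AV26} do.
Its preprocessing is arbitrary, and need not even be computable.
A query may choose its probes adaptively and at random.
The restriction is that the answer is obtained from the probed numbers by $+,-,\times,\div$.
We prove that
\[
  ST=\Omega\bigl((N\sqrt S)^{\omega/3}\bigr).
\]
Thus the conjectured curve $ST^2=N^2$ is what one would get if matrix multiplication took cubic time.
In the linear-space setting of Cohen and Porat, query time $O(N^\tau)$ implies $\omega\le 2+2\tau$.
Any $\tau<1/8$ would improve the bound $\omega\le 9/4$ announced in~\cite{OpenAI26}, and query time $N^{o(1)}$ would prove $\omega=2$.
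As far as we know, this is the first lower bound for the problem that is based on matrix multiplication and places no limit on the preprocessing.

The result has two limitations.
The inequality is unconditional, but for $S\ge N$ it gives a polynomial bound on $T$ only if $\omega>2$.
Also, it does not apply to structures that work only for unweighted sets, or that extract the answer from the bits of their cells.
Such operations are known to be powerful for polynomial evaluation~\cite{KU11}.
In particular, we do not settle the unweighted problem on the word RAM.

The proof never computes the stored cells.
We show that they can be replaced by bilinear forms, and we then cancel these forms by taking linear combinations of queries.
Several classical ideas are used.
Lower bounds that allow free algebraic preprocessing go back to Motzkin and Belaga; see Winograd~\cite{Win70}.
Differentiating at a generic point is the method by which Ingleton linearizes algebraic dependence~\cite{Ing71}, and keeping the terms of degree two follows Strassen~\cite{Str73}.
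Lemma~\ref{lem:square} is an instance of algebraic shifting~\cite{Kal02,BN06}.
Passing from a part of a matrix product to a full one is in the spirit of Sch\"onhage~\cite{Sch81}.

Sect.~\ref{sec:problem} defines the problem and the model, and Sect.~\ref{sec:bound} proves the lower bound.
Sect.~\ref{sec:consequences} treats particular amounts of space and relates space to preprocessing time.
Sect.~\ref{sec:patterns} deals with two patterns, and Sect.~\ref{sec:conclusions} lists open questions.

\section{Weighted Set Intersection Problem}\label{sec:problem}

\begin{definition}
A \emph{weighted database} of size $N$ consists of finite sets $X_1,X_2,\ldots$ with $\sum_i|X_i|=N$, and a positive integer weight $x_{ie}$ for every $i$ and every $e\in X_i$.
The answer to a query $(i,j)$ is $\sum_{e\in X_i\cap X_j}x_{ie}x_{je}$.
\end{definition}

With unit weights this is the intersection-size query of~\cite{CP10}.
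If the weights are multiplicities, the answer is the size of the join of two columns.
The simple solution stores the answers for all pairs of sets with more than $T$ elements, and otherwise scans the smaller set.
It uses at most $(N/T)^2$ extra cells and $O(T)$ probes.

In our model the sets are fixed and known to the query algorithm for free, which only strengthens a lower bound.
The input is the weight vector $x\in\Zp^N$.
It occupies $N$ cells that are not counted in the space.

\begin{definition}\label{def:model}
A \emph{deterministic arithmetic structure} with space $S$ and $T$ probes consists of the following.
\begin{enumerate}
\item An arbitrary map $y:\Zp^N\to\C^S$, which gives the contents of $S$ further cells.
\item For every query, a finite rooted tree of height at most $T$.
An internal node reads one of the $N+S$ cells, and picks a child by an arbitrary function of the values read so far.
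A leaf holds two complex polynomials $p,q$ in the cells read on its path, and returns $p/q$.
If $q$ evaluates to zero, the answer counts as wrong.
\end{enumerate}
An \emph{arithmetic structure} is a probability distribution on finitely many deterministic ones, which for every input and every query is correct with probability at least $2/3$.
\end{definition}

Only probes are charged.
Comparisons, hashing and indirect addressing may all be used to choose the path.
Some restriction on the leaves is unavoidable, since otherwise a whole weighted set could be packed into one unbounded cell.

Our hard instance is the \emph{dense database} $D(n,d)$.
It has $2n$ sets, each equal to $[d]=\{1,\ldots,d\}$, so its size is $2nd$.
The weights of the first $n$ sets form an $n\times d$ matrix $A=(a_{ie})$, and those of the other $n$ form a matrix $B=(b_{je})$.
We use only the queries $w=(i,j)\in[n]^2$ that take one set from each half.
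Their answers are
\[
  f_w(A,B)=\sum_{e=1}^d a_{ie}b_{je}=(AB^\tr)_{ij}.
\]

Let $R(m,d,m)$ be the \emph{rank} over $\C$ of the product of an $m\times d$ matrix and a $d\times m$ matrix.
This is the least number of products, each of a linear form in the first matrix and a linear form in the second, whose span contains all entries of the result.
We use the standard inequality~\cite[Chap.~15]{BCS97}
\begin{equation}\label{eq:omega}
  R(m,d,m)\ge (m^2d)^{\omega/3},
\end{equation}
where $2\le\omega\le3$ is the exponent of matrix multiplication over $\C$.

\section{Weighted Set Intersection Lower Bound}\label{sec:bound}

Fix an arithmetic structure for $D(n,d)$ with space $S$ and $T$ probes, and write $x=(A,B)$.
We turn this structure into an algorithm for matrix multiplication.

\subsection{Preprocessing}

We first remove the randomness and the branching.
Call a set of inputs \emph{Zariski dense} if no nonzero polynomial in $\C[x]$ vanishes on all of it.

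\begin{lemma}\label{lem:leaves}
There are a set $G\subseteq[n]^2$ with $|G|\ge 2n^2/3$, a Zariski dense set $V$ of inputs, a map $y:V\to\C^S$, and polynomials $p_w,q_w$ for $w\in G$, with the following properties.
Each pair $p_w,q_w$ involves at most $T$ cells, and for all $x\in V$ and $w\in G$,
\[
  q_w(x,y(x))\ne0,\qquad p_w(x,y(x))=f_w(x)\,q_w(x,y(x)).
\]
If the structure is deterministic and always correct, we can take $G=[n]^2$.
\end{lemma}

\begin{proof}
By averaging, for every input one of the deterministic structures is correct on at least $2n^2/3$ queries.
Label the input by that structure, the set of queries it answers correctly, and the leaves that these queries reach.
There are finitely many labels.

Suppose that for every label some nonzero polynomial vanishes on all inputs with that label.
The product of these polynomials is nonzero and vanishes on all of $\Zp^{2nd}$, which is impossible.
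So the inputs with some label form a Zariski dense set $V$, and this label supplies $G$, $y$ and the polynomials.
\qed
\end{proof}

The map $y$ may still be very irregular.
The next lemma replaces it by algebraic functions of the input.
From now on the entries of $x$ are indeterminates, and $F$ is the algebraic closure of the field $\C(x)$ of rational functions.

\begin{lemma}\label{lem:algebraic}
There is $\eta\in F^S$ such that $q_w(x,\eta)\ne0$ and $p_w(x,\eta)/q_w(x,\eta)=f_w(x)$ for all $w\in G$.
\end{lemma}

\begin{proof}
Consider the following polynomials in new unknowns $Y=(Y_1,\ldots,Y_S)$ and $u$:
\[
  p_w(x,Y)-f_w(x)\,q_w(x,Y)\quad(w\in G),
  \qquad 1-u\prod_{w\in G}q_w(x,Y).
\]
It suffices to show that they have a common zero in $F^{S+1}$.
If they do not, then by Hilbert's Nullstellensatz they generate the unit ideal of $\C(x)[Y,u]$.
Clearing denominators gives a nonzero polynomial $\Delta\in\C[x]$ in the ideal that they generate in $\C[x,Y,u]$.

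For any $x_0\in V$, substitute $x=x_0$, $Y=y(x_0)$ and $u=1/\prod_w q_w(x_0,y(x_0))$.
By Lemma~\ref{lem:leaves} all the generators vanish, so $\Delta(x_0)=0$.
This contradicts the density of $V$.
\qed
\end{proof}

\subsection{Query Answering}

We now bring all the queries to a common simple form.

\begin{theorem}\label{thm:normal}
There are complex bilinear forms $h_1,\ldots,h_S$ in $(A,B)$ such that every $w\in G$ satisfies a polynomial identity
\begin{equation}\label{eq:normal}
  f_w(A,B)=\sum_{z=1}^S c_{wz}\,h_z(A,B)+\sum_{r=1}^T \lambda_{wr}(A)\,\mu_{wr}(B).
\end{equation}
Here $\lambda_{wr}$ and $\mu_{wr}$ are complex linear forms, and for each $w$ at most $T$ of the constants $c_{wz}\in\C$ are nonzero.
\end{theorem}

\begin{proof}
In characteristic zero, a derivation of a field extends to every algebraic extension~\cite[Chap.~VIII]{Lang02}.
So the partial derivatives $\partial_a$ and $\partial_b$, for entries $a$ of $A$ and $b$ of $B$, extend to derivations of $F$.
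For $v\in F$ let $H(v)$ be the $nd\times nd$ matrix whose $(a,b)$ entry is $\partial_a\partial_b v$.
The matrix $E_w=H(f_w)$ is the $0/1$ coefficient matrix of the bilinear form $f_w$.
If $v$ is a single input variable, then $H(v)=0$.

Fix $w\in G$.
Let $v_1,\ldots,v_t$, where $t\le T$, be the coordinates of $(x,\eta)$ that occur in $g=p_w/q_w$.
Let $g_s$ and $g_{ss'}$ be the first and second partial derivatives of $g$, evaluated at $(v_1,\ldots,v_t)$.
They are well defined elements of $F$, because their denominators are powers of $q_w(x,\eta)\ne0$.
By Lemma~\ref{lem:algebraic} we have $f_w=g(v_1,\ldots,v_t)$, and the chain rule gives
\[
  \partial_a\partial_b f_w
  =\sum_{s=1}^t g_s\,\partial_a\partial_b v_s
  +\sum_{s=1}^t\Bigl(\sum_{s'=1}^t g_{ss'}\,\partial_a v_{s'}\Bigr)\partial_b v_s .
\]
Input cells contribute nothing to the first sum.
Each term of the second sum, viewed as a matrix indexed by $(a,b)$, has rank at most one.
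Put $H_z=H(\eta_z)$, and note that this matrix does not depend on $w$.
We obtain
\begin{equation}\label{eq:matrix}
  E_w=\sum_{z=1}^S c_{wz}H_z+\sum_{r=1}^T\lambda_{wr}\,\mu_{wr}^\tr
  \qquad(w\in G),
\end{equation}
with $c_{wz}\in F$ and $\lambda_{wr},\mu_{wr}\in F^{nd}$, where $c_{wz}=0$ unless cell $z$ occurs in $p_w$ or $q_w$.

Now regard~\eqref{eq:matrix}, together with these zero conditions, as a system of polynomial equations in the entries of $c,H,\lambda,\mu$.
The system has integer coefficients and a solution in $F$.
Hence its equations do not generate the unit ideal over $\C$, and by the Nullstellensatz it has a solution in $\C$.
Reading the matrices of this solution as bilinear forms gives~\eqref{eq:normal}.
\qed
\end{proof}

\subsection{Removing the Stored Cells}

The forms $h_z$ may be much harder to compute than $AB^\tr$ itself.
However, if there are far fewer forms than queries, then they cancel in a large space of linear combinations of the identities~\eqref{eq:normal}.
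We have no control over this space.
The following lemma shows that its dimension is all that matters.

\begin{lemma}\label{lem:square}
Let $U$ be a subspace of $\C^{n\times n}$ with $\dim U\ge n^2/2$, and let $m=\lceil n/4\rceil$.
There are $P,Q\in\C^{m\times n}$ such that $Z\mapsto PZQ^\tr$ maps $U$ onto $\C^{m\times m}$.
\end{lemma}

\begin{proof}
For $n\times n$ matrices $\hat P,\hat Q$, define linear functionals on $U$ by $\varphi_{ij}(Z)=(\hat PZ\hat Q^\tr)_{ij}$.
For $I\subseteq[n]^2$, let $\rho(I)$ be the maximum, over all $\hat P$ and $\hat Q$, of the dimension spanned by $\{\varphi_{ij}:(i,j)\in I\}$.
We may permute the rows of $\hat P$ and of $\hat Q$, so $\rho$ is invariant under permutations of the rows and of the columns of $[n]^2$.

For each $I$, the maximum is attained wherever a suitable minor does not vanish.
This minor is a nonzero polynomial in $\hat P,\hat Q$.
Since there are finitely many $I$, we can fix invertible $\hat P,\hat Q$ that attain all the maxima at once.

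Order $[n]^2$ row by row.
Call $(i,j)$ \emph{dependent} if $\varphi_{ij}$ lies in the span of the functionals at earlier positions.
As $\hat P$ and $\hat Q$ are invertible, the functionals span the dual of $U$.
So exactly $n^2-\dim U\le n^2/2$ positions are dependent.

Let $(i,j)$ be dependent and let $I$ be the set of earlier positions, so that $\rho(I\cup\{(i,j)\})=\rho(I)$.
\begin{itemize}
\item If $j<n$, exchanging columns $j$ and $j+1$ fixes $I$ and sends $(i,j)$ to $(i,j+1)$.
So $(i,j+1)$ is dependent.
\item If $i<n$, exchanging rows $i$ and $i+1$ sends $(i,j)$ to $(i+1,j)$, and sends $I$ to a set of positions that precede $(i+1,j)$.
So $(i+1,j)$ is dependent.
\end{itemize}

Consequently, if a position in $[m]^2$ were dependent, then so would be all $(i,j)$ with $i,j\ge m$.
There are $(n-m+1)^2>9n^2/16$ such positions, which is too many.
Therefore the $m^2$ functionals $\varphi_{ij}$ with $i,j\le m$ are linearly independent.
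Take $P$ and $Q$ to be the first $m$ rows of $\hat P$ and $\hat Q$.
\qed
\end{proof}

\begin{theorem}\label{thm:rank}
If $D(n,d)$ has an arithmetic structure with space $S\le n^2/6$ and $T$ probes, then $R(m,d,m)\le n^2T$ for $m=\lceil n/4\rceil$.
\end{theorem}

\begin{proof}
Take the identities of Theorem~\ref{thm:normal}.
Let $U$ consist of the matrices $Z\in\C^{n\times n}$ that vanish outside $G$ and satisfy $\sum_{w\in G}Z_wc_{wz}=0$ for all $z\in[S]$.
Then $\dim U\ge|G|-S\ge n^2/2$.
For $Z\in U$, multiply~\eqref{eq:normal} by $Z_w$ and sum over $w\in G$.
All the forms $h_z$ cancel, and we are left with
\begin{equation}\label{eq:cancel}
  \sum_{i,j}Z_{ij}\,(AB^\tr)_{ij}
  =\sum_{w\in G}\sum_{r=1}^T Z_w\,\lambda_{wr}(A)\,\mu_{wr}(B).
\end{equation}

Let $P,Q$ be given by Lemma~\ref{lem:square}, and let $A',B'$ be $m\times d$ matrices of indeterminates.
Since~\eqref{eq:cancel} is a polynomial identity, we may substitute $A=P^\tr A'$ and $B=Q^\tr B'$.
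Its left side becomes
\[
  \sum_{k,l}(PZQ^\tr)_{kl}\,(A'B'^\tr)_{kl}.
\]
For each $(k,l)\in[m]^2$, choose $Z^{kl}\in U$ such that $PZ^{kl}Q^\tr$ has a $1$ at position $(k,l)$ and zeros elsewhere.
Then
\[
  (A'B'^\tr)_{kl}=\sum_{w\in G}\sum_{r=1}^T Z^{kl}_w\;\lambda_{wr}(P^\tr A')\,\mu_{wr}(Q^\tr B').
\]
So all entries of $A'B'^\tr$ lie in the span of the same $|G|T\le n^2T$ products.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $N,S,T$ be positive integers.
If every collection of sets of total size at most $N$ has an arithmetic structure with space $S$ and $T$ probes, then
\[
  ST\ge\frac{1}{324}\,(N\sqrt S)^{\omega/3}.
\]
\end{theorem}

\begin{proof}
Let $n=\lceil\sqrt{6S}\,\rceil$, so that $6S\le n^2\le12S$.
If $N<2n$, then $1\le N\sqrt S\le7S$, and the claim follows from $\omega\le3$.

Otherwise put $d=\lfloor N/(2n)\rfloor\ge N/(4n)$ and $m=\lceil n/4\rceil$.
The database $D(n,d)$ has size at most $N$, so Theorem~\ref{thm:rank} gives
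\begin{equation}\label{eq:main}
  R(m,d,m)\le n^2T\le12\,ST.
\end{equation}
On the other hand, $m^2d\ge nN/64\ge N\sqrt S/27$.
By~\eqref{eq:omega} and $\omega\le 3$, we get $R(m,d,m)\ge(N\sqrt S)^{\omega/3}/27$.
\qed
\end{proof}

\section{Particular Space Bounds and Preprocessing Time}\label{sec:consequences}

\begin{corollary}\label{cor:cases}
The following hold for arithmetic structures that solve the weighted set intersection problem on all databases of size at most $N$, with $S,T\ge1$.
\begin{enumerate}
\item If $S=O(N)$, then $T=\Omega(N^{(\omega-2)/2})$.
If $S\le N^{1+o(1)}$ and $T=N^{o(1)}$, then $\omega=2$.
\item If $S=O(N^\sigma)$ for a fixed $1\le\sigma<2$, and $T=N^{o(1)}$, then the dual exponent of matrix multiplication is at least $2/\sigma-1$.
\item For every $S$ we have $ST=\Omega(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} says that $T=\Omega(N^{\omega/3}/S^{1-\omega/6})$, which gives the first item.

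The dual exponent is the supremum of all $k$ with $R(m,\lceil m^k\rceil,m)\le m^{2+o(1)}$.
For the second item, add unused cells so that $S=\Theta(N^\sigma)$.
In~\eqref{eq:main} we then have $m=\Theta(N^{\sigma/2})$, $d=\Theta(m^{2/\sigma-1})$ and $ST=m^{2+o(1)}$, as required.

For the third item, the linear forms in the first matrix must span all its $md$ entries.
So in~\eqref{eq:main} we have $R(m,d,m)\ge md\ge N/16$.
In the remaining case $N<2n$, we have $N\le7S$.
\qed
\end{proof}

The same proof describes the structures that beat the conjectured curve.
If $ST^2=O(N^{2-\varepsilon})$ for some $\varepsilon>0$, then $T=O(dN^{-\varepsilon/2})$.
Theorem~\ref{thm:rank} then extracts from the structure an algorithm with $O(m^2d\,N^{-\varepsilon/2})$ products, polynomially fewer than in the schoolbook method.

When the space is close to quadratic, the rectangular products that arise are already known to have almost optimal rank, and~\eqref{eq:main} gives no polynomial bound.
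In this range we can still show that a saving in space forces a saving in preprocessing time.
The programs below are nonuniform and may use complex constants.
As in~\cite{AV26}, we apply a small structure to many pairs of groups of sets.

\begin{theorem}\label{thm:time}
Suppose that $D(n,d)$ has an always correct deterministic arithmetic structure with space $S\ge1$ and $T$ probes.
Let $g=(nd)^6$.
Then $D(gn,d)$ has a structure that is built by a straight-line program with $Sg^{2+o(1)}$ operations, and that answers a query with $O(T)$ operations.
\end{theorem}

\begin{proof}
We may assume $T\le2d$, since $2d$ probes always suffice.
By Lemma~\ref{lem:leaves}, identity~\eqref{eq:normal} holds for all $w\in[n]^2$.
Split the two weight matrices into blocks $A_1,\ldots,A_g$ and $B_1,\ldots,B_g$ of $n$ rows each.
Store all the values $\lambda_{wr}(A_k)$, $\mu_{wr}(B_l)$ and $h_z(A_k,B_l)$.
A query evaluates~\eqref{eq:normal} for its pair of blocks, which takes $O(T)$ operations.

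The linear forms cost $O(g\cdot n^2T\cdot nd)=O(g^2)$ operations in total.
For a fixed $z$, applying the coefficient matrix of $h_z$ to every $B_l$ costs $O(g(nd)^2)=O(g^2)$.
The values $h_z(A_k,B_l)$ are then the entries of the product of a $g\times g^{1/6}$ matrix and a $g^{1/6}\times g$ matrix.
Coppersmith~\cite{Cop82} showed that such a product takes $g^{2+o(1)}$ operations for any inner dimension up to $g^{0.17}$.
Summing over $z$ gives the bound.
\qed
\end{proof}

\begin{corollary}\label{cor:equiv}
For always correct deterministic arithmetic structures, the following are equivalent.
\begin{enumerate}
\item For some $\gamma,c>0$, the databases $D(n,\lceil n^\gamma\rceil)$ have structures with space $O(n^{2-c})$ and $n^{o(1)}$ probes.
\item For some $\gamma,c>0$, they have structures that are built with $O(n^{2-c})$ arithmetic operations and answer a query with $n^{o(1)}$ operations.
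\end{enumerate}
\end{corollary}

\begin{proof}
The second statement implies the first, because an operation reads and writes only a constant number of cells.

Assume the first.
Theorem~\ref{thm:time} gives a structure for $\nu=gn=\Theta(n^{7+6\gamma})$ sets on each side, over a universe of size $\Theta(\nu^{\gamma/(7+6\gamma)})$.
It is built with $\nu^{2-c/(7+6\gamma)+o(1)}$ operations and answers queries with $\nu^{o(1)}$ operations.
Its correctness is a polynomial identity, so it also accepts zero weights.
Padding with zeros therefore covers all other values of $\nu$ and all smaller universes.
\qed
\end{proof}

The structure of~\cite{AV26} reaches query time $d^{\,q}$ for every fixed $q>0$, with a saving that depends on $q$.
Corollary~\ref{cor:equiv} shows that unlimited preprocessing cannot make the difference in obtaining one fixed polynomial saving together with subpolynomial query time.

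\section{Lower Bound for Two Patterns}\label{sec:patterns}

Cohen and Porat apply set intersection to finding the documents that contain two given patterns.
Our bound carries over to the weighted counting form of that problem.

\begin{definition}
We are given documents of total length $N$ over an integer alphabet, with a positive integer weight at each position.
The \emph{score} $s_e(p)$ of a pattern $p$ in document $e$ is the total weight of the positions at which its occurrences start.
A \emph{weighted two-patterns query} $(p,q)$ asks for $\sum_e s_e(p)s_e(q)$.
\end{definition}

With unit weights, this counts the pairs formed by an occurrence of $p$ and an occurrence of $q$ in the same document.
Arithmetic structures are defined as in Definition~\ref{def:model}, with the texts fixed and the weights as input.

\begin{theorem}
Theorem~\ref{thm:main} and Corollary~\ref{cor:cases} hold for weighted two-patterns queries, even when both patterns are single letters.
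\end{theorem}

\begin{proof}
Their proofs use only the databases $D(n,d)$.
Take $d$ documents, each equal to the string $1,2,\ldots,2n$.
In document $e$, give position $i$ the weight $a_{ie}$ and position $n+j$ the weight $b_{je}$, for $i,j\in[n]$.
The total length is $2nd$, and the answer for the letters $i$ and $n+j$ is $(AB^\tr)_{ij}$.
So a structure for these documents is a structure for $D(n,d)$.
\qed
\end{proof}

\section{Conclusions}\label{sec:conclusions}

An arithmetic structure that stores at most a sixth as many numbers as the table of answers yields a matrix multiplication algorithm with $O(T)$ products per entry.
This holds however the structure was built.
It gives a space-time tradeoff in terms of $\omega$, and shows that unless $\omega=2$, linear space requires polynomial query time in this model.

The optimal exponent in linear space is not determined here, and we do not know whether $\omega=2$ would imply subpolynomial query time.
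It is also open whether the statements of Corollary~\ref{cor:equiv} are true.
Finally, our proof differentiates with respect to the weights, so a similar bound for unweighted sets in the cell-probe model would need a different argument.

\end{document}
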